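\documentclass[pra,onecolumn]{revtex4}
\usepackage{amsmath,amssymb}
\newcommand{\beq}{\begin{equation}}
\newcommand{\eeq}{\end{equation}}
\newcommand{\up}{\uparrow}
\newcommand{\dn}{\downarrow}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\cE}{{\cal E}}
\newcommand{\cF}{{\cal F}}
\newcommand{\cK}{{\cal K}}

\begin{document}

\title{Narrow Feshbach Resonances Beyond the Saddle Point:\\
Exact Results for the Condensates of Cooper Pairs and Molecules}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the ground state of the zero-range two-channel model of a Fermi
gas by means of rigorous bounds which are uniform in the volume. In the
narrow-resonance limit, at any detuning below twice the Fermi energy, we
prove that the saddle-point condensate fractions of Cooper pairs and of
molecules become exact in boxes that can be arbitrarily many pair sizes
across. In the thermodynamic limit they are asymptotic upper bounds, and
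a finite condensed fraction of molecules forces the pairs to condense.
Where a Fermi sea coexists with the molecules we also prove, in the
thermodynamic limit, closed formulas for the leading terms missed by the
saddle point. These are an energy shift
$-\frac38(8\ln2-5)\gamma^2\mu^2/\epsilon_F$ per atom and a cloud of
noncondensed molecules holding a fraction
$\frac32(1-\ln2)\gamma^2\mu/\epsilon_F$ of the atoms, where $\gamma$ is
the scaled atom-molecule coupling.
\end{abstract}

\maketitle

\section{Introduction}

A magnetically tuned Feshbach resonance carries an ultracold Fermi gas
from a BCS superfluid to a Bose-Einstein condensate (BEC) of molecules,
and the fraction of condensed pairs can be measured along the way
\cite{exp}. If the resonance is narrow, like that of $^6$Li near 543 G
\cite{narrow}, the closed-channel molecules are a separate degree of
freedom and the gas has two condensates. Gurarie and Radzihovsky
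\cite{gurarie} identified the resonance width as the small parameter of
an expansion around the saddle point of the two-channel model, and on
this basis discussed the molecular condensate and its depletion.
Salasnich \cite{sala} combined the saddle point with the broad-resonance
formula for the pair condensate \cite{odlro} and obtained both condensate
fractions, leaving out the depletion of the molecules. Corrections to the
saddle point have been computed with Gaussian fluctuations
\cite{romans,hu} and, at moderate effective range, with diffusion Monte
Carlo \cite{qmc}. These methods give no two-sided bound on their
systematic error. The rigorous results known to us concern other models:
the reduced BCS Hamiltonian, in which only pairs of zero momentum
interact \cite{reduced}, the dilute repulsive gas \cite{ghns}, and the
single-channel zero-range gas, whose stability was recently proved by
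Goto \cite{goto}.

In this paper we treat the full two-channel Hamiltonian. We prove that
the two condensate fractions of Ref.~\cite{sala} are asymptotically exact
for a narrow resonance in a large box, Eq.~(\ref{exact}), and we bound
them in infinite volume, Eq.~(\ref{lock}). Between zero detuning and
twice the Fermi energy we go one order further: we determine the first
correction to the energy, Eq.~(\ref{energy}), and the momentum
distribution of the noncondensed molecules, Eq.~(\ref{cloud}). The
integrals that appear are those of second-order perturbation theory,
which are implicit in the Gaussian approach \cite{hu}. We evaluate them
and show that nothing else contributes at this order. We do not prove
that long-range order survives when the volume tends to infinity at fixed
coupling.

\section{Hamiltonian and bounds on the energy}

We set $\hbar=2m=1$ and take a periodic cube of volume $V=L^3$. The
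contact coupling is regularized on a lattice \cite{werner} with spacing
$\ell$ and an odd number of sites per side, so momenta lie in the
Brillouin zone and are added modulo the reciprocal lattice. We write
$\int_k=V^{-1}\sum_k$, $\xi_k=k^2-\mu$ and $\omega_q=q^2/2$. With atoms
$c_{k\sigma}$ and molecules $b_q$ the model is
\beq
\cK=H-\mu\hat N=\sum_{k\sigma}\xi_kc^\dagger_{k\sigma}c_{k\sigma}
+\sum_q(\omega_q+\epsilon_0-2\mu)b_q^\dagger b_q
-\frac{g}{\sqrt V}\sum_{kp}
\big(b^\dagger_{k+p}c_{p\dn}c_{k\up}+{\rm h.c.}\big),
\eeq
where $\hat N$ counts each molecule twice. The saddle-point state
$|0\rangle$ is the product of a coherent state with
$\av{b_0}=\sqrt V\Delta/g$ and the BCS state with
$E_k=(\xi_k^2+\Delta^2)^{1/2}$ and $v_k^2=1-u_k^2=(1-\xi_k/E_k)/2$. Its
gap and number equations are
\beq
\epsilon_0-2\mu=g^2\int_k\frac1{2E_k},\qquad
n=2\int_kv_k^2+\frac{2\Delta^2}{g^2}.
\label{sp}
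\eeq
We use them only to label the parameters $\epsilon_0,n$ by $\mu,\Delta$.
With $w_k=u_kv_k=\Delta/2E_k$ and $P=\int_kw_k^2$, the saddle-point grand
potential and condensate densities are
\beq
\Omega_{sp}=-2V\int_kE_kv_k^4,\qquad n^{sp}_{F,0}=2P,\qquad
n^{sp}_{B,0}=2\Delta^2/g^2 .
\eeq
The zero-range limit is $\ell\to0$ at fixed $\mu,\Delta$. The detuning
$\nu=\epsilon_0-g^2\int d^3k/[(2\pi)^32k^2]$ then fixes the scattering
length $a=-g^2/8\pi\nu$, and the effective range is $r_e=-32\pi/g^2$.
As in Ref.~\cite{sala} we put $\epsilon_F=k_F^2=(3\pi^2n)^{2/3}$ and
$\gamma=gn^{1/2}/\epsilon_F$, so that $\gamma^2=32/(3\pi k_F|r_e|)$. The
length $a_s$ used there obeys $1/a_s=1/a+16\pi\mu/g^2$.

By ground state we mean a density matrix which minimizes $\av H$ at
$\av{\hat N}=N=nV$, averaged over translations and spin rotations. Its
energy is $\cE$, and $\cE\le\cE_{sp}=\Omega_{sp}+\mu N$. Its occupation
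numbers are $n_k=\av{c^\dagger_{k\sigma}c_{k\sigma}}$ and
$N_q=\av{b_q^\dagger b_q}$.

Let $\kappa^2=\max(|\mu|,\Delta)$, and let
$L_p=\kappa/\min_{k\in\mathbb R^3}E_k$ be the size of a pair. By narrow
limit we mean any sequence with $\gamma\to0$ at fixed $n$ in which
\beq
n^{sp}_{B,0}\ge\theta n,\qquad L\ge L_p ,
\label{hyp}
\eeq
for a fixed $\theta>0$, and $\ell\to0$ fast enough, at a rate independent
of $L$. The first condition admits all detunings up to any fixed value
below $2\epsilon_F$. The second makes sums of powers of $E_k$ comparable
to integrals. Since the sequence is arbitrary, our error terms are
uniform in $L$. They therefore remain valid when $L\to\infty$ and
$\ell\to0$ are taken before $\gamma\to0$.

In the estimates we choose the unit of length so that $\kappa=1$. Then
Eq.~(\ref{hyp}) gives $g^2n\le C\Delta^2$ and $g\le C\gamma^{3/4}\to0$.
Here $C$ denotes constants along the sequence, and $\asymp$ will mean
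equality up to such constants. By passing to subsequences it is enough to
treat case A, where $\mu/\Delta$ is bounded above, and case B, where
$\mu/\Delta\to+\infty$.

We need two inequalities. The first controls the ultraviolet divergence.
Let $>$ and $<$ restrict atomic momenta to $|k|>Q$ and $|k|\le Q$. For
any $e_k=e_{-k}>0$,
\beq
H_>=\sum^>_{k\sigma}e_kc^\dagger_{k\sigma}c_{k\sigma}
+g^2\Big(\int_k^>\frac1{2e_k}\Big)\sum_qb_q^\dagger b_q
-\frac g{\sqrt V}\sum^>_{kp}
\big(b^\dagger_{k+p}c_{p\dn}c_{k\up}+{\rm h.c.}\big)\ \ge\ 0 .
\label{uv}
\eeq
To prove it we adapt to two channels the argument and the comparison
matrix of Goto \cite{goto}, which rest on Lieb's spin-reflection
positivity \cite{lieb}. Write a state as a family of matrices $W(Y)$ on
the spinless Fock space. Here $Y=(Y_x)$ lists the molecular occupations
of the sites, rows refer to spin up, and columns to spin down with
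reversed momenta. After a parity sign is absorbed in the up operators,
$c_{p\dn}c_{k\up}$ acts as $W\mapsto c_kWc^\dagger_{-p}$. Put
$\psi_x=V^{-1/2}\sum^>_ke^{ikx}c_k$ and
$T=\sum_k^>e_kc_k^\dagger c_k$. The coupling is a sum, with negative
coefficients, of maps $W\mapsto\psi_xW\psi_x^\dagger$ and
$W\mapsto\psi_x^\dagger W\psi_x$, which raise and lower $Y_x$. The other
terms generate positive multiples of $e^{-\tau T}We^{-\tau T}$. By the
Trotter formula, $e^{-\tau H_>}$ preserves the property that all $W(Y)$
are positive semidefinite.

Now take $W_0(Y)=z(Y)X$. The numbers $z(Y)>0$ are the amplitudes of the
coherent state in which the molecular field equals $1$, and
$X=\prod^>_k\phi_k^{c_k^\dagger c_k}$ with $\phi_k=g/2e_k$. Then
\beq
(H_>W_0)(Y)=z(Y)\Big[2TX-g\sum_k^>c_k^\dagger Xc_k
+g\sum_xY_x\Big(X\int_k^>\phi_k-\psi_xX\psi_x^\dagger\Big)\Big].
\eeq
The first two terms cancel, because $c_kX=\phi_kXc_k$. Similarly
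$\psi_xX\psi_x^\dagger=X^{1/2}\tilde\psi_x\tilde\psi_x^\dagger X^{1/2}$,
where $\tilde\psi_x$ has $\phi_k^{1/2}c_k$ in place of $c_k$, and
$\tilde\psi_x\tilde\psi_x^\dagger\le\int_k^>\phi_k$. Hence $H_>W_0\ge0$
as a family of matrices, and so $0\le e^{-\tau H_>}W_0\le W_0$. Restrict
to the finite-dimensional invariant subspace in which the number of atoms
of each spin, bound or free, is at most a given integer. There $W_0$ is
positive definite, so every Hermitian $W$ lies between two multiples of
$W_0$, and $e^{-\tau H_>}W$ stays bounded as $\tau\to\infty$. Such $W$
span the subspace. Thus $H_>$ has no negative eigenvalue.

The second inequality holds for any operator $B$ that anticommutes with
$c^\dagger_{k\up}$. By the Schwarz inequality,
$|\av{c^\dagger_{k\up}B}|^2$ is at most $n_k\av{B^\dagger B}$ and also at
most $(1-n_k)\av{BB^\dagger}$. Averaging with weights $1-n_k$ and $n_k$,
\beq
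|\av{c^\dagger_{k\up}B}|^2\le s_k^2\,\av{\{B,B^\dagger\}},\qquad
s_k=\sqrt{n_k(1-n_k)} .
\label{cs}
\eeq
Anticommutators of odd operators are used in a similar spirit in
Refs.~\cite{erdahl,ghns}.

To combine the two we divide up the coupling. For pairs $k,p$ not both
above $Q$ we choose real weights with
\beq
\tfrac12[G(k,p)+G(p,k)]+J(k,p)=1,\qquad 0\le G\le2,\qquad
G(k,p)=0\ \hbox{ for }|k|>Q ,
\eeq
and we set $J=0$ for the other pairs. Define
\beq
B_k=\frac g{\Delta\sqrt V}\sum_pG(k,p)\,b_{k+p}c^\dagger_{p\dn},\qquad
A_q=\frac1{\sqrt V}\sum_kJ(k,q-k)\,c_{q-k\dn}c_{k\up},
\eeq
and $\alpha_k={\rm Re}\av{c^\dagger_{k\up}B_k}$. Terms with different $p$
drop out of the anticommutator, so
\beq
\lambda_k\equiv\av{\{B_k,B_k^\dagger\}}
=\frac{g^2}{\Delta^2}\int_pG(k,p)^2\,(N_{k+p}+n_p)\le\frac4\theta .
\label{lambda}
\eeq
By spin symmetry, the kinetic energy below $Q$ and the $G$ part of the
coupling add up to $2\sum^<_k(\xi_kn_k-\Delta\alpha_k)$. Expanding the
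squares one checks that
$\xi_kn_k-\Delta\alpha_k=E_k(R_k-v_k^4-w_k^2\lambda_k)$, where
\beq
R_k=(n_k-v_k^2)^2+\big(s_k-w_k\sqrt{\lambda_k}\big)^2
+2w_k\big(s_k\sqrt{\lambda_k}-\alpha_k\big).
\label{R}
\eeq
All three terms are nonnegative by Eq.~(\ref{cs}). We take $Q\ge2$ and
apply Eq.~(\ref{uv}) with $e_k=\xi_k-\delta$, where $\delta=0$ or $1$.
Together with the gap equation this yields
\beq
\frac{\cE-\cE_{sp}}V\ge2\int_k^<E_kR_k+2\delta\int_k^>n_k
+\int_q(\omega_q-\sigma_q)N_q
-g^2\int_k^<\!\int_p\frac{G(k,p)^2n_p}{2E_k}
-2g\,{\rm Re}\int_q\av{b_q^\dagger A_q},
\label{master}
\eeq
\beq
\sigma_q=g^2\int_k^<\frac{G(k,q-k)^2-1}{2E_k}
+g^2\int_k^>\Big[\frac1{2(\xi_k-\delta)}-\frac1{2E_k}\Big].
\label{sigma}
\eeq
The last term of $\sigma_q$ is at most $Cg^2(\delta+\Delta^2)/Q$.

The remainder $R_k$ controls the momentum distribution. Write
$n_k=\sin^2\vartheta$ and $v_k=\sin\vartheta_0$, with both angles in
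$[0,\pi/2]$, and put $t_k=|\sin(\vartheta-\vartheta_0)|$. Since
$n_k-v_k^2=\sin(\vartheta-\vartheta_0)\sin(\vartheta+\vartheta_0)$,
\beq
|n_k-v_k^2|\le2w_kt_k+t_k^2,\qquad
t_k^2=(n_k-v_k^2)^2+(s_k-w_k)^2\le2R_k+2w_k^2|\lambda_k-1| .
\label{angle}
\eeq
In particular, as $\lambda_k$ is bounded,
\beq
\int_k^<|n_k-v_k^2|\le C\Big(P+\int_k^<R_k\Big).
\label{rough}
\eeq

The simplest weights have $J=0$ and, for $|k|\le Q$, $G(k,p)=1$ if
$|p|\le Q$ and $G(k,p)=2$ otherwise. They suffice in case A, where
$E_k\asymp1+k^2$ and $P\asymp\int_kv_k^2\asymp\Delta^2$. Take $Q=1/g$ and
$\delta=1$. The first integral in Eq.~(\ref{sigma}) is confined to
$Q-|q|<|k|\le Q$, so $\sigma_q\le Cg^2(|q|+g)\le\omega_q/2+Cg^3$. Also
$\int_qN_q\le C\Delta^2/g^2$. The double integral in Eq.~(\ref{master})
contributes at most $Cg\int_pn_p$ in modulus. By Eq.~(\ref{rough}) this
is absorbed by the first two terms, up to $Cg\Delta^2$. Therefore
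\beq
0\ge\frac{\cE-\cE_{sp}}V\ge\int_k^<E_kR_k+\int_k^>n_k
+\frac12\int_q\omega_qN_q-Cg\Delta^2\qquad\hbox{(case A)}.
\label{caseA}
\eeq

In case B we have $\mu=1$ and $\Delta\to0$. The density is then bounded
below, so $g\le C\Delta$. Put $Q=2$ and $\Lambda=\ln(1/\Delta)$. Now
$P\asymp\Delta$ and $\int_k^<E_k^{-1}\le C\Lambda$, whence
$\sigma_q\le Cg^2\Lambda$ for any $G$. The simplest weights, with
$\delta=1$, give the preliminary bound
\beq
\int_k^<E_kR_k+\int_k^>n_k+\int_q\omega_qN_q\le C\Delta^2\Lambda .
\label{first}
\eeq
Let $\cF$ be the ball $|k|\le1$. From $E_k\ge\Delta$,
$|v_k^2-1_\cF|\le2w_k^2$ and Eq.~(\ref{rough}) we get
\beq
n_{ex}\equiv\int_k|n_k-1_\cF(k)|\le C\Delta\Lambda .
\eeq

We now use Eq.~(\ref{master}) again, with $\delta=0$ and better weights.
We change the weights only when $|k+p|>1/\Lambda$ and at least one of the
two momenta lies in $\cF$. If only $k$ does, we set $G(k,p)=2$,
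$G(p,k)=0$ and $J=0$. If both do, we set
\beq
G(k,p)=\frac{2|\xi_k|}D,\qquad J(k,p)=\frac{\omega_{k+p}}D,\qquad
D=\omega_{k+p}+|\xi_k|+|\xi_p| .
\eeq
A prime on an integral will denote this last region, in which
$D\ge1/2\Lambda^2$.

Three terms of Eq.~(\ref{master}) have to be estimated. First,
$\sigma_q\le Cg^2(\Lambda^2|q|+\Delta^2)$. For $|q|>1/\Lambda$ this
follows from $\sigma_q\le Cg^2\Lambda$, and for smaller $q$ it follows as
in case A. The Schwarz inequality and Eq.~(\ref{first}) then give
$\int_q\sigma_qN_q\le C(g\Lambda^{5/2}+\Delta^2)\Delta^2=o(\Delta^2)$.
Second, separating the regions $|k+p|\le1/\Lambda$ and $p\notin\cF$,
\beq
\int_k^<\!\int_p\frac{G(k,p)^2n_p}{2E_k}\le
\int'_{kp}\frac{|\xi_k|+|\xi_p|}{D^2}+C\Lambda(\Lambda^{-3}+n_{ex}),
\label{second}
\eeq
and the last term tends to zero. Third, let
$d_q=\av{A_q^\dagger A_q}/\omega_q^2$ for $|q|>1/\Lambda$, and $d_q=0$
otherwise. Then
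\beq
\omega_qN_q-2g\,{\rm Re}\av{b_q^\dagger A_q}\ge
\omega_q\big(\sqrt{N_q}-g\sqrt{d_q}\big)^2-g^2\omega_qd_q ,\qquad
d_q=\frac{\av{A_qA_q^\dagger}}{\omega_q^2}
+\int'_k\frac{n_k+n_{q-k}-1}{D^2},
\label{third}
\eeq
where $p=q-k$ in $D$ and we have commuted $A_q$ with $A_q^\dagger$.

The term $\av{A_qA_q^\dagger}$ is small because $A_q^\dagger$ needs holes
in $\cF$. Indeed
$A_q/\omega_q=\int_0^\infty d\tau\,e^{-\tau\omega_q}Z_q(\tau)$, where
$Z_q$ is the Fourier transform of $\Psi_\dn(x)\Psi_\up(x)$ and
$\Psi_\sigma(x)=V^{-1/2}\sum_{k\in\cF}e^{ikx-\tau|\xi_k|}c_{k\sigma}$.
These fields have norm at most $C$, and
$\av{\Psi_\dn\Psi_\dn^\dagger}\le n_{ex}$. Parseval's identity gives
$\int_q\av{Z_qZ_q^\dagger}\le Cn_{ex}$ for every $\tau$. Using the
triangle inequality in the $\tau$ integral, and
$\omega_q\ge1/2\Lambda^2$, we find
\beq
\int_q\Big|d_q-\int'_kD^{-2}\Big|\le C\Lambda^4n_{ex}\to0 .
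\label{dq}
\eeq
Since $d_q=0$ for $|q|>2$, the negative terms from Eqs.~(\ref{second})
and (\ref{third}) add up to $-g^2\int'_{kp}D^{-1}+o(g^2)$.

The sums $\int'_{kp}D^{-j}$ with $j=1,2$ differ from integrals by
$O(\Lambda^6/L)\to0$. In $\cF\times\cF$ one has $D=2(1-y^2)$ with
$y=|k-p|/2$, and $y$ has probability density $12y^2(1-y)^2(2+y)$. As
$\cF$ has measure $1/6\pi^2$, the sums tend to
\beq
I_1=\frac1{6\pi^4}\int_0^1\frac{y^2(1-y)(2+y)}{1+y}\,dy
=\frac{8\ln2-5}{24\pi^4},\qquad
I_2=\frac1{12\pi^4}\int_0^1\frac{y^2(2+y)}{(1+y)^2}\,dy
=\frac{1-\ln2}{12\pi^4}.
\eeq
We have thus shown that
\beq
\frac{\cE-\cE_{sp}}V\ge-g^2I_1+2\int_k^<E_kR_k
+\int_q\omega_q\big(\sqrt{N_q}-g\sqrt{d_q}\big)^2-o(\Delta^2)
\qquad\hbox{(case B)}.
\label{caseB}
\eeq

Next we prove the matching upper bound
\beq
(\cE-\cE_{sp})/V\le-g^2I_1+o(\Delta^2).
\label{upper}
\eeq
It is trivial if $g/\Delta\to0$, so let $g\asymp\Delta$. Let
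$f_{k\sigma}$ be the Bogoliubov quasiparticles and $\beta_q$ the shifted
molecular operators, all of which annihilate $|0\rangle$. The terms
linear in $\beta_0$ cancel by the gap equation, leaving
\beq
\cK-\Omega_{sp}=H_0
+g^2\Big(\int_k\frac1{2E_k}\Big)\sum_q\beta_q^\dagger\beta_q+gU,\qquad
H_0=\sum_{k\sigma}E_kf^\dagger_{k\sigma}f_{k\sigma}
+\sum_q\omega_q\beta_q^\dagger\beta_q ,
\label{normal}
\eeq
\beq
U=\frac1{\sqrt V}\sum_{kp}\beta^\dagger_{k+p}
\big(v_kv_pf^\dagger_{-p\up}f^\dagger_{-k\dn}
-u_ku_pf_{p\dn}f_{k\up}+\hbox{terms }f^\dagger f\big)+{\rm h.c.}
\eeq
Divide the lattice into cubes of fixed side $L_0$, leaving a negligible
remainder in the vacuum. For the position-space modes
$\beta(x),f_\sigma(x)$ of one cube take the normalized state proportional
to $|0\rangle+g|1\rangle+g^2|2\rangle$, with
\beq
|1\rangle=V^{-3/2}\sum_{qkp}\hat\chi(q,k,p)\,
\beta_q^\dagger f^\dagger_{k\up}f^\dagger_{p\dn}|0\rangle,\qquad
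|2\rangle=V^{-1/2}\sum_{k'p'}\varphi_{p'}\,
\beta_{k'+p'}f^\dagger_{k'\up}f^\dagger_{p'\dn}|1\rangle .
\eeq
Here $\chi(x_1,x_2,x_3)$ is a fixed smooth function supported at distance
more than $1$ from the faces of the cube. The component $|2\rangle$
dresses the new molecule at short distances. We obtain $\varphi(x)$ by
multiplying the lattice Fourier transform of $1/(2+2p^2)$ by a smooth
even function which equals $1$ at the origin and vanishes for $|x|>1$.
Thus $|2\rangle$ stays inside the cube. In momentum space this is a
convolution with a rapidly decreasing function of unit integral, so
$\varphi_p$ is bounded, even, and equal to $1/2p^2+O(|p|^{-3})$,
uniformly in $\ell$.

The trial state is the product of these states over the cubes. In each
cube $\av f=0$ by parity, and $\av\beta=0$ because the three components
have different numbers of quasiparticles. A monomial of
Eq.~(\ref{normal}) that involves several cubes has one factor alone in
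its cube, so its mean vanishes. The energies of the cubes therefore add
exactly. Each equals, up to a normalization factor $1+O(g^2)$,
\beq
g^2\big[\av{1|H_0|1}+2{\rm Re}\av{1|U|0}\big]
+g^4\Big[\av{1|1}\int_k\frac1{2E_k}+\av{2|H_0|2}
+2{\rm Re}\av{1|U|2}\Big].
\label{cube}
\eeq
In the second bracket, the contractions which keep the pair $k',p'$
together give
\beq
\int_{qkp}|\hat\chi|^2\int_{p'}\Big[\frac1{2E_{p'}}
+(E_{p'}+E_{q-p'}+E_k+E_p)\varphi_{p'}^2
-2u_{p'}u_{q-p'}\varphi_{p'}\Big].
\eeq
Use $E_k\le k^2+2$, the evenness of $\varphi$, and
$0\le1-u_ku_p\le v_k^2+v_p^2$. At large $p'$ the divergent pieces combine
into $1/2E_{p'}-1/2p'^2+2p'^2(\varphi_{p'}-1/2p'^2)^2=O(|p'|^{-4})$, so
the expression is at most $C\Lambda$. In every other contraction both
$k'+p'$ and one of $k',p'$ are arguments of $\hat\chi$ or its conjugate.
All momenta are then confined by the rapid decay of $\hat\chi$, and these
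terms are $O(1)$. The $g^4$ term is thus at most $Cg^4\Lambda=o(g^2)$.

For the first bracket choose
$\chi=-\rho(x_1/L_0)F(x_2-x_1,x_3-x_1)$, with $\rho$ and $F$ smooth and
compactly supported, the former inside the unit cube. When $\Delta\to0$
and then $L_0\to\infty$, the bracket divided by $L_0^3$ tends to
\beq
\Big(\int\rho^2\Big)\int_{kp}D\,|\hat F|^2
-2\Big(\int\rho\Big){\rm Re}\int_{k,p\in\cF}\hat F .
\eeq
Let $\rho\to1$ and $\hat F\to1_{\cF\times\cF}/D$ in $L^2$, the latter
with weight $1+k^2+p^2$. This is possible because $I_2$ is finite, and
the limit is $-I_1$.

The density of the trial state is $n+O(g^2)$. We correct it by admixing,
with probability $O(g^2)$, the state $|0\rangle$ built with gap
$\Delta/2$ or $2\Delta$. The densities of these two states lie a finite
amount below and above $n$. If $E'_k$ is their quasiparticle energy, they
have $\av\cK-\Omega_{sp}=V\int_k(E_k'-E_k)^2/2E_k=O(V\Delta^2)$. The cost
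is negligible, and Eq.~(\ref{upper}) is proved.

We now restore the unit of length. At a fixed detuning
$0<\nu<2\epsilon_F$ one has $\mu\to\nu/2$, which is case B with
$g\asymp\Delta$. Equations (\ref{caseB}) and (\ref{upper}) give
\beq
\frac{\cE-\cE_{sp}}{N\epsilon_F}
=-\frac38(8\ln2-5)\,\gamma^2\Big(\frac\mu{\epsilon_F}\Big)^2
+o(\gamma^2).
\label{energy}
\eeq
In infinite volume we can insert the standard weak-coupling expansion
$\int_k(E_k-|\xi_k|-\Delta^2/2k^2)\simeq
(\sqrt\mu\,\Delta^2/4\pi^2)[\ln(8\mu/\Delta)-3/2]$ in $\cE_{sp}$. With
$\bar\nu=\nu/2\epsilon_F$ the equation of state becomes
\beq
\frac\cE{N\epsilon_F}=\bar\nu-\frac25\bar\nu^{5/2}
-\frac38\gamma^2\Big\{\bar\nu^{1/2}(1-\bar\nu^{3/2})
\Big[\ln\frac{8\sqrt2\,\bar\nu}{\gamma(1-\bar\nu^{3/2})^{1/2}}
-\frac32\Big]+(8\ln2-5)\,\bar\nu^2\Big\}+o(\gamma^2).
\eeq
The term missed by the saddle point is smaller than the pairing energy
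only by a logarithm.

At $1/a=0$ and infinite volume, Eqs.~(\ref{sp}) give
$\Delta\simeq\gamma\epsilon_F/\sqrt2$ and
$\mu\simeq\Gamma(3/4)^2g^2\Delta^{1/2}/8\pi^{5/2}\propto n^{1/4}$, so
$\cE_{sp}\simeq4\mu N/5$. The relative corrections are $O(\gamma^{3/2})$.
This is case A, and Eq.~(\ref{caseA}) turns the saddle-point value into
the exact statement
\beq
\frac\cE{N\epsilon_F}
=\frac{3\,\Gamma(3/4)^2}{10\cdot2^{1/4}\sqrt\pi}\,\gamma^{5/2}
\big[1+O(\gamma^{3/4})\big].
\eeq

\section{Condensation}

The density of atoms bound in molecules is $n_B=2\int_qN_q$, and its
condensed part is $n_{B,0}=2N_0/V$. Following Yang \cite{yang}, the
condensate density of Cooper-paired atoms is $n_{F,0}=2M/V$, where $M$ is
the largest eigenvalue of the two-body density matrix
$\av{c^\dagger_{k'\up}c^\dagger_{p'\dn}c_{p\dn}c_{k\up}}$. These
definitions need no broken symmetry. We return to $\kappa=1$ for the
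estimates, and in case B we use the improved weights.

By Eq.~(\ref{upper}), the two positive terms of Eq.~(\ref{caseB}) are
$o(\Delta^2)$. Together with Eqs.~(\ref{caseA}), (\ref{first}) and
(\ref{dq}), this gives in both cases
\beq
\int_k^<R_k+\int_k^>(n_k+v_k^2)=o(P),\qquad
\frac{g^2}{\Delta^2}\int_{|q|>\eta g}N_q\to0,\qquad
\frac{g^2}{\Delta^2}\int_qN_q\to1 ,
\label{facts}
\eeq
for each fixed $\eta>0$. The last limit follows from the number
constraint $\int_qN_q=\Delta^2/g^2+\int_k(v_k^2-n_k)$, from
Eq.~(\ref{rough}), and from $g^2P/\Delta^2\to0$.

We claim that $\int_k^<w_k^2|\lambda_k-1|=o(P)$. The layer
$Q-1/2<|k|\le Q$ contributes $o(P)$ because $\lambda_k$ is bounded. Below
it $G(k,q-k)=1$ for $|q|\le g$, so by Eq.~(\ref{facts}) the molecular
part of Eq.~(\ref{lambda}) tends uniformly to $1$. The atomic part is
$O(g^2)$ in case A. In case B we have $w_kG\le2\Delta\Lambda^2$ in the
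primed region, so the atomic part contributes at most
$C[P(\Lambda^{-3}+n_{ex})+\Delta^2\Lambda^4]=o(P)$. This proves the
claim. Equations (\ref{angle}) and (\ref{R}) now give
\beq
\int_k|n_k-v_k^2|=o(P),\qquad \int_ks_k^2=P+o(P),\qquad
\int_k^<w_k\alpha_k=P+o(P).
\label{bcs}
\eeq
Thus the exact momentum distribution has the BCS form, even within the
thin shell where the Fermi surface is rounded.

An upper bound on $M$ holds at any coupling. By translation invariance,
$M=\av{\Pi^\dagger\Pi}$ for some $\Pi=\sum_kh_kc_{q-k\dn}c_{k\up}$ with
$\sum_k|h_k|^2=1$. Let $\Pi_k$ be $\Pi$ without its $k$th term, and apply
Eq.~(\ref{cs}) to $B=c^\dagger_{q-k\dn}\Pi_k$. Since
$[\Pi_k,\Pi_k^\dagger]\le1$ and $\av{\Pi_k^\dagger\Pi_k}\le M$, we have
$\av{\{B,B^\dagger\}}\le M+1$. Hence
$M\le1+\sqrt{M+1}\sum_k|h_k|s_k$. The Schwarz inequality and
$(M-1)^2\ge(M-3)(M+1)$ then give
\beq
M\le3+\sum_ks_k^2 .
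\label{Mup}
\eeq

For the lower bound let $\zeta=n_{B,0}/n^{sp}_{B,0}=g^2N_0/V\Delta^2$,
and let $\alpha_k^0$ be the part of $\alpha_k$ that contains $b_0$.
Multiply the term $p=-k$ of $B_k$ by a fixed number $\tau\in(0,1)$. Since
$G(k,-k)=1$, this lowers $\lambda_k$ by at least $(1-\tau^2)\zeta$.
Equation (\ref{cs}) applied to the modified operator gives
\beq
\int_k^<w_k\big[\alpha_k-(1-\tau)\alpha_k^0\big]\le
\frac12\int_k^<\big\{s_k^2+w_k^2[\lambda_k-(1-\tau^2)\zeta]\big\}.
\eeq
Inserting Eq.~(\ref{bcs}), dividing by $1-\tau$, and letting $\tau\to1$
after the narrow limit, we obtain
\beq
\zeta P-o(P)\le\int_k^<w_k\alpha^0_k
=\frac g{\Delta V^{3/2}}\,{\rm Re}\,
\Big\langle\sum_k^<w_kc^\dagger_{k\up}c^\dagger_{-k\dn}\,b_0\Big\rangle
\le\sqrt{\zeta PM/V}.
\eeq
Hence $M/VP\ge\zeta-o(1)$. The number $3$ in Eq.~(\ref{Mup}) is
negligible as soon as the predicted number $VP$ of Cooper pairs diverges,
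which we assume from now on. We arrive at
\beq
\frac{n_{B,0}}{n^{sp}_{B,0}}-o(1)\ \le\
\frac{n_{F,0}}{n^{sp}_{F,0}}\ \le\ 1+o(1).
\label{lock}
\eeq
This includes the thermodynamic limit. Relative to their saddle-point
values, the pairs are at least as condensed as the molecules.

In physical units, Eq.~(\ref{facts}) says that all but a vanishing
fraction of the molecules have $|q|\le\eta/L_c$, with
$L_c=1/(g\sqrt\kappa)$, whatever the volume. The ratio $L_c/L_p$ is
bounded below in case B and diverges in case A. If $L/L_c$ is bounded we
can choose $\eta$ so that only $q=0$ lies in this window. Then
$\zeta\to1$, and
\beq
\frac{n_{F,0}}{n^{sp}_{F,0}}\to1,\qquad
\frac{n_{B,0}}{n^{sp}_{B,0}}\to1 .
\label{exact}
\eeq
As the bound on $L/L_c$ is arbitrary, the same is true when
$L/L_c\to\infty$ slowly enough. Then $L/L_p\to\infty$, the sum $P$
becomes an integral, and
\beq
\frac{n_{F,0}}n\simeq\frac{3\pi}{2^{7/2}}
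\Big(\frac\Delta{\epsilon_F}\Big)^{3/2}
\sqrt{\frac\mu\Delta+\sqrt{1+\frac{\mu^2}{\Delta^2}}},\qquad
\frac{n_{B,0}}n\simeq\frac{2\Delta^2}{\gamma^2\epsilon_F^2},
\eeq
each with vanishing relative error. These are the formulas of
Ref.~\cite{sala} (where the square under the inner root is misprinted),
now derived for the exact ground state. In case A the admissible size is
explicit, since Eq.~(\ref{caseA}) bounds the noncondensed fraction of the
molecules by $Cg^3L^2\kappa^{1/2}$. At $1/a=0$ this vanishes for
$N\ll\gamma^{-39/8}$, and there
$n_{F,0}/n\simeq3\pi\,2^{-17/4}\gamma^{3/2}$.

Finally we determine the molecules outside the condensate for
$0<\nu<2\epsilon_F$. With $\kappa=1$, Eqs.~(\ref{dq}), (\ref{caseB}) and
(\ref{upper}) and the Schwarz inequality give
$\int_{|q|>\eta}|N_q-g^2\int'_kD^{-2}|=o(g^2)$ for each fixed $\eta>0$.
At given $q=k+p$ and $y^2\le1-q^2/4$, the fraction of directions of $k-p$
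for which $k,p\in\cF$ is $\min\{1,(1-q^2/4-y^2)/(|q|y)\}$. The integral
over $y$ is elementary. Restoring units, with $k_\mu=\sqrt\mu$,
\beq
N_q\simeq\frac1{\pi k_\mu|r_e|}\Big(\frac{2k_\mu}{|q|}-1\Big)
\ln\Big(\frac{4k_\mu}{|q|}-1\Big)\quad\hbox{for }|q|<2k_\mu,
\qquad N_q\simeq0\quad\hbox{for }|q|\ge2k_\mu .
\label{cloud}
\eeq
The absolute error, integrated over $|q|>\eta k_F$, is $o(\gamma^2n)$
uniformly in the volume. The integral of Eq.~(\ref{cloud}) over all $q$
is $g^2\mu I_2$. Letting $\eta\to0$ slowly enough, we conclude that
\beq
\frac{n_B-n_{B,0}}n\ \ge\ \frac2n\int_{|q|>\eta k_F}N_q
=\frac32(1-\ln2)\,\gamma^2\frac\mu{\epsilon_F}+o(\gamma^2).
\label{depletion}
\eeq
At the saddle point the left side is zero. The cloud (\ref{cloud}) comes
from the virtual binding of two atoms of the Fermi sea. It extends to
$2k_\mu$, far beyond the phonon region, and at this order it does not
depend on the gap.

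\section{Conclusions}

We have bounded the ground-state energy of the zero-range two-channel
model from both sides, uniformly in the volume, and have used the
remainders of the lower bound to determine the pair correlations. In the
narrow limit both saddle-point condensate fractions are exact in boxes
much larger than a pair, and in infinite volume they obey
Eq.~(\ref{lock}). Where molecules and a Fermi sea coexist we have
obtained the equation of state through order $\gamma^2$ and the leading
momentum distribution of the noncondensed molecules.

Two limitations remain. Our bounds do not resolve molecular momenta much
smaller than $1/L_c$. They therefore establish neither $n_{B,0}>0$ in
infinite volume at fixed $\gamma$ nor equality in the first step of
Eq.~(\ref{depletion}); a proof of infinite-volume condensation was
announced only recently even for the dilute Bose gas \cite{openai}. The
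asymptotic results also leave out broad resonances and the detunings
$\nu\ge2\epsilon_F$, at which the molecular fraction vanishes with
$\gamma$.

\end{document}
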